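\documentclass[a4paper, 12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb}
\usepackage{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\title{Free fusion semirings by counting partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}

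\begin{document}

\begin{abstract}
A theorem of A. Freslon states that, for $N\geqslant 4$, the fusion semiring of a noncrossing easy quantum group is free exactly when all its one-dimensional representations are trivial, and exactly when its category of partitions is stable under taking blocks. We give a short proof, which includes the explicit description of the semiring. It rests on one trace computation, showing that each fusion multiplicity is a number of partitions. No earlier result on the irreducible representations or fusion rules of these quantum groups is needed.
\end{abstract}

\maketitle

\section{Introduction}

Up to equivalence, the finite-dimensional representations of a compact quantum group $\G$ form a semiring $R^{+}(\G) = \N[\Irr(\G)]$ under direct sum and tensor product. It is commutative for a compact group, and it is $\N[\Gamma]$ for the dual of a discrete group $\Gamma$. The quantum groups $O_{N}^{+}$, $U_{N}^{+}$, $S_{N}^{+}$ and $H_{N}^{s+}$ follow a third pattern, singled out by T. Banica and R. Vergnioux in \cite{BV}. Their irreducible representations are indexed by words, which are multiplied by cancelling and fusing letters at the place where they meet.

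To make this precise, let $S$ be a set with an involution $s\mapsto\overline{s}$ and a partially defined binary operation $\ast$, and let $F(S)$ be the set of words on $S$. For two words $x = x_{1}\dots x_{k}$ and $y = y_{1}\dots y_{l}$, put
\begin{equation*}
\overline{x} = \overline{x}_{k}\dots\overline{x}_{1}, \qquad x\ast y = x_{1}\dots x_{k-1}(x_{k}\ast y_{1})y_{2}\dots y_{l},
\end{equation*}
where $x\ast y$ is read as $0$ if $k = 0$, if $l = 0$ or if $x_{k}\ast y_{1}$ is undefined.

\begin{de}
We write $R^{+}(S)$ for $\N[F(S)]$ with the product given on words by
\begin{equation}\label{eq:free}
v\otimes v' = \sum_{v = xz,\ v' = \overline{z}y} (xy + x\ast y).
\end{equation}
A semiring is \emph{free} if it is isomorphic to some $R^{+}(S)$.
\end{de}

The four examples above are \emph{easy} quantum groups, in the sense of T. Banica and R. Speicher \cite{BS}: each of them is defined by a category $\CC$ of noncrossing partitions. Answering a question of \cite{BV}, A. Freslon determined in \cite[Thm 4.18]{F14} which quantum groups of this kind have a free fusion semiring. They are those without a nontrivial one-dimensional representation, or equivalently those for which $\CC$ contains the blocks of all its partitions. Moreover, $S$ can then be built from the one-block partitions of $\CC$. This is Theorem \ref{thm:main} below, and our purpose is to give a simpler proof of it.

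The proof in \cite{F14} has two layers. The first is the representation theory of A. Freslon and M. Weber \cite[Sec 4 and 6.2]{FW}, who attach a representation $u_{p}$ to each projective partition $p$ and treat in turn irreducibility, equivalence and the decomposition of $u_{p}\otimes u_{q}$. The second is a dozen combinatorial statements, which bring projective partitions to a normal form by capping and compare the rules of \cite{FW} with \eqref{eq:free}. The theorem was extended to arbitrary sets of colors in \cite[Thm 5.1.7]{F17}, again on the basis of \cite{FW}. Later, P. Tarrago and M. Weber classified the categories $\CC$ in \cite{TW}, and J. Flake and L. Maa{\ss}en carried the parametrization by projective partitions over to interpolation categories in \cite{FM}.

We replace both layers by one count. A partition intertwining a representation with a tensor product of two others has three sides, and it leaves a projective partition on each of them. We show that $\dim\Hom(u_{p_{3}}, u_{p_{1}}\otimes u_{p_{2}})$ is the number of partitions in $\CC$ which leave $p_{1}$, $p_{2}$ and $p_{3}$. This is done by computing the trace of a product of three commuting idempotents. The one formula gives nonvanishing, irreducibility, equivalence and fusion rules together. In particular, there are only two ways of joining three sides without crossings, and they are the two terms of \eqref{eq:free}. Besides Peter-Weyl theory and the construction of easy quantum groups, the only result we quote is the classical linear independence of noncrossing partitions, on which \cite{FW} and \cite{F14} also rely.

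Several ingredients come from earlier work. The representations $u_{p}$ and the set $S$ are those of \cite{FW}. Isolating an interval by a rotation, as we do in Lemma \ref{lem:blocks}, is an idea of A. Freslon \cite[Prop 3.5]{F19}, and the fact that one-dimensional representations obstruct freeness was noticed by S. Raum \cite[Rem 4.4]{R}. Three-sided diagrams are familiar from Temperley-Lieb recoupling theory \cite{KL}. Related counts appear for partition algebras \cite{BDO, WZ} and for the linearization coefficients of Chebyshev and free Charlier polynomials \cite{A}. Our contribution is the trace argument of Proposition \ref{prop:count} and the resulting proof of the theorem.

Section \ref{sec:preliminaries} fixes the notation and states the quoted results. The counting formula is proved in Section \ref{sec:representations}, and the theorem is deduced from it in Section \ref{sec:free}.

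\section{Preliminaries}\label{sec:preliminaries}

\subsection{Colored partitions}

A \emph{coloring} is a word $w$ on $\{\circ, \bullet\}$, possibly empty. Reversing it and exchanging the two colors gives $\overline{w}$. We denote by $NC(w, w')$ the set of noncrossing partitions of two rows of points, the upper one colored by $w$ and the lower one by $w'$. The usual operations are the following.
\begin{itemize}
\item $p\otimes q$ is obtained by drawing $q$ to the right of $p$.
\item $qp$ is obtained by gluing $q$ under $p$, when the colorings match, and erasing the middle row and the closed components.
\item $p^{*}$ is the mirror image of $p$ in a horizontal line.
\item A \emph{rotation} moves an extreme point of one row to the same end of the other row and changes its color.
\end{itemize}
A \emph{category of noncrossing partitions} is a family of subsets $\CC(w, w')\subset NC(w, w')$ which is closed under these operations and contains the identity partitions $\id_{w}$. We fix such a category $\CC$ throughout.

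A partition $p$ is \emph{projective} if $p = p^{*} = pp$, and $\Proj(w)$ is the set of projective partitions in $\CC(w, w)$. This finite set is partially ordered by setting $q\preceq p$ if $pq = q$, or equivalently if $qp = q$. Two projective partitions are \emph{equivalent}, written $p\sim q$, if $p = r^{*}r$ and $q = rr^{*}$ for some $r\in\CC$.

A \emph{through-block} of a partition $r$ is a block meeting both rows. We call its intersection with the lower row a \emph{leg} of $r$. As there are no crossings, no point of a leg lies between two lower points of another block. In particular, the legs are ordered from left to right.

When $rr^{*}$ or $rr^{*}r$ is formed, each block of $r$ is glued only to copies of itself. Hence $rr^{*}$ is obtained by drawing the lower row of $r$ on both rows and joining each leg to its copy, and $rr^{*}r = r$. It follows that $rr^{*}$ is projective. Moreover, if $p = pp^{*}$ is a projective partition with the same lower coloring as $r$, then
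\begin{equation}\label{eq:legs}
rr^{*} = p \iff
\begin{array}{l}
r \text{ and } p \text{ have the same legs and}\\
\text{the same blocks contained in the lower row.}
\end{array}
\end{equation}

\subsection{Easy quantum groups}

Fix an integer $N\geqslant 4$. For $p\in NC(w, w')$, let
\begin{equation*}
T_{p} : (\C^{N})^{\otimes\vert w\vert}\to(\C^{N})^{\otimes\vert w'\vert}
\end{equation*}
be the matrix whose entry at a labelling of the points of $p$ by $\{1, \dots, N\}$ is $1$ if the labelling is constant on each block, and $0$ otherwise. Then $T_{p\otimes q} = T_{p}\otimes T_{q}$, $T_{p^{*}} = T_{p}^{*}$, and $T_{q}T_{p}$ is a positive multiple of $T_{qp}$ \cite[Prop 1.9]{BS}.

The \emph{easy quantum group} $\G$ associated to $\CC$ and $N$ is defined through S.L. Woronowicz's Tannaka-Krein duality \cite{W88}. It has a unitary representation $u$ on $\C^{N}$ with the following properties, where $u^{\otimes w}$ denotes the tensor product with a factor $u$ for each $\circ$ and a factor $\overline{u}$ for each $\bullet$ of $w$. Every irreducible representation occurs in some $u^{\otimes w}$, and
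\begin{equation}\label{eq:hom}
\Hom(u^{\otimes w}, u^{\otimes w'}) = \Span\{T_{p} : p\in\CC(w, w')\}.
\end{equation}
We use complete reducibility and Schur's lemma \cite{W87} freely. The assumption on $N$ enters only through the next fact, which goes back to \cite{B99} and is stated in \cite[Thm 5.5]{BV}.

\begin{thm}[Banica]\label{thm:independence}
For $N\geqslant 4$ and any colorings $w, w'$, the maps $T_{p}$ with $p\in NC(w, w')$ are linearly independent.
\end{thm}

\section{Representations associated to partitions}\label{sec:representations}

\subsection{A counting formula}

If $p\in\Proj(w)$, then $T_{p}$ is a positive multiple of an orthogonal projection $Q_{p}$, and $q\preceq p$ implies $Q_{q}\leqslant Q_{p}$. Following \cite{FW}, put
\begin{equation*}
Q_{p}^{-} = \bigvee_{q\in\Proj(w),\ q\prec p} Q_{q}, \qquad P_{p} = Q_{p} - Q_{p}^{-},
\end{equation*}
and let $u_{p}$ be the subrepresentation of $u^{\otimes w}$ on the range of $P_{p}$. The empty partition gives the trivial representation.

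A partition $r\in NC(w_{3}, w_{1}w_{2})$ has three \emph{sides}: the left part of the lower row, colored by $w_{1}$, the right part, colored by $w_{2}$, and the upper row, colored by $w_{3}$. Let $r_{1}$ be obtained from $r$ by rotating the second side up on the right, let $r_{2}$ be obtained by rotating the first side up on the left, and let $r_{3} = r^{*}$. Thus the lower row of $r_{i}$ is the $i$-th side of $r$. We set
\begin{equation*}
s_{i}(r) = r_{i}r_{i}^{*}.
\end{equation*}
If $r\in\CC$, then $s_{i}(r)\in\Proj(w_{i})$.

\begin{prop}\label{prop:count}
Let $p_{i}\in\Proj(w_{i})$ for $i = 1, 2, 3$. Then
\begin{equation*}
\dim\Hom(u_{p_{3}}, u_{p_{1}}\otimes u_{p_{2}}) = \#\{r\in\CC(w_{3}, w_{1}w_{2}) : s_{i}(r) = p_{i} \text{ for } i = 1, 2, 3\}.
\end{equation*}
\end{prop}

\begin{proof}
By \eqref{eq:hom} and Theorem \ref{thm:independence}, the maps $T_{r}$ with $r\in\CC(w_{3}, w_{1}w_{2})$ form a basis of $E = \Hom(u^{\otimes w_{3}}, u^{\otimes w_{1}w_{2}})$. A self-intertwiner $Y$ of $u^{\otimes w_{i}}$ acts on $E$ through the $i$-th side:
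\begin{equation*}
\lambda_{1}(Y)X = (Y\otimes 1)X, \qquad \lambda_{2}(Y)X = (1\otimes Y)X, \qquad \lambda_{3}(Y)X = XY.
\end{equation*}
The six operators $A_{i} = \lambda_{i}(Q_{p_{i}})$ and $B_{i} = \lambda_{i}(Q_{p_{i}}^{-})$ are commuting idempotents. The dimension to be computed is the rank, hence the trace, of the idempotent
\begin{equation*}
\Pi = (A_{1} - B_{1})(A_{2} - B_{2})(A_{3} - B_{3}) : X\mapsto (P_{p_{1}}\otimes P_{p_{2}})XP_{p_{3}}.
\end{equation*}

Let $q\in\Proj(w_{i})$. The operator $\lambda_{i}(Q_{q})$ sends $T_{r}$ to a positive multiple of $T_{r'}$, where $r'$ is $r$ with $q$ glued on its $i$-th side, that is, $r'_{i} = qr_{i}$. Since $qq = q$, its range is spanned by the $T_{r}$ such that $qr_{i} = r_{i}$. Since $r_{i}r_{i}^{*}r_{i} = r_{i}$, this condition is equivalent to $qr_{i}r_{i}^{*} = r_{i}r_{i}^{*}$, which means $s_{i}(r)\preceq q$.

The range of $B_{i}$ is the sum of the ranges of the $\lambda_{i}(Q_{q})$ for $q\prec p_{i}$. Indeed, $Q_{p_{i}}^{-}$ dominates each of these $Q_{q}$ and, being the support projection of their sum, is a polynomial without constant term in that sum. Therefore
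\begin{equation*}
\ran A_{i} = \Span\{T_{r} : s_{i}(r)\preceq p_{i}\}, \qquad \ran B_{i} = \Span\{T_{r} : s_{i}(r)\prec p_{i}\}.
\end{equation*}

Now expand $\Pi$ into eight terms. A product of commuting idempotents is an idempotent onto the intersection of their ranges. So, up to its sign, the trace of each term is the number of basis vectors common to three of the ranges above. This gives
\begin{equation*}
\Tr(\Pi) = \sum_{r}\prod_{i=1}^{3}\left(\mathbf{1}_{s_{i}(r)\preceq p_{i}} - \mathbf{1}_{s_{i}(r)\prec p_{i}}\right) = \sum_{r}\prod_{i=1}^{3}\mathbf{1}_{s_{i}(r) = p_{i}}.\qedhere
\end{equation*}
\end{proof}

\subsection{Irreducible representations}

Leaving one side empty recovers the list of irreducible representations found in \cite{FW}.

\begin{cor}\label{cor:irreducible}
Each $u_{p}$ is nonzero and irreducible, and $u_{p}\simeq u_{q}$ if and only if $p\sim q$. Every irreducible representation of $\G$ is equivalent to some $u_{p}$.
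\end{cor}

\begin{proof}
By Proposition \ref{prop:count} with $p_{2}$ empty, $\dim\Hom(u_{p}, u_{q})$ is the number of $r\in\CC$ with $r^{*}r = p$ and $rr^{*} = q$. There is at most one such $r$. Indeed, \eqref{eq:legs} prescribes its non-through-blocks as well as the upper and lower parts of its through-blocks, and these parts have to be joined in order. So the dimension is $1$ if $p\sim q$, in particular if $p = q$, and is $0$ otherwise.

An irreducible representation $\alpha$ occurs in some $u^{\otimes w}$, that is, in $\ran Q_{\id_{w}}$. Choose $p\in\Proj(w)$ minimal such that $\alpha$ occurs in $\ran Q_{p}$. Then $\alpha$ does not occur in $\ran Q_{p}^{-} = \sum_{q\prec p}\ran Q_{q}$, so it occurs in $u_{p}$.
\end{proof}

\section{Free fusion semirings}\label{sec:free}

\subsection{Block-stability}

Each block of a partition, with its upper and lower points and their colors, is itself a partition.

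\begin{de}
The category $\CC$ is \emph{block-stable} if it contains all the blocks of its partitions.
\end{de}

\begin{lem}\label{lem:blocks}
Let $r$ be a noncrossing partition. If all the blocks of $r$ are in $\CC$, then $r\in\CC$. The converse holds if $\G$ has no nontrivial one-dimensional representation.
\end{lem}

\begin{proof}
We use induction on the number of blocks, the empty partition being trivial. Rotations change neither whether $r$ is in $\CC$ nor whether its blocks are. A nonempty noncrossing partition on one row has a block of consecutive points, so we may assume that $r = b\otimes q$, where $r$ has no upper point and $b\in NC(\emptyset, w)$ is a single block. The first assertion follows at once.

For the converse, let $r\in\CC$. Rotating $q$ to the upper row gives a partition $bq'\in\CC$, where $q'$ has no lower point. The range of the intertwiner $T_{b}T_{q'}$ is the line spanned by the vector $T_{b}$. This line is thus a one-dimensional subrepresentation of $u^{\otimes w}$, and it is trivial by assumption. In other words $T_{b}\in\Hom(u^{\otimes\emptyset}, u^{\otimes w})$, so that $b\in\CC$ by \eqref{eq:hom} and Theorem \ref{thm:independence}. Then $q = (b^{*}\otimes\id)r\in\CC$, and the induction hypothesis applies to $q$.
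\end{proof}

\subsection{The fusion rules}

We now recall the set $S(\CC)$ of \cite{FW, F14}. Let $\pi(a, b)$ be the one-block partition in $NC(a, b)$. The one-block projective partitions are the $\pi(a, a)$ with $a$ nonempty. When $\pi(a, a)\in\CC$, we write $[a]$ for its equivalence class, and $S(\CC)$ is the set of these classes. Its operations are
\begin{equation*}
\overline{[a]} = [\overline{a}], \qquad [a]\ast[b] = [ab],
\end{equation*}
the second one being defined when $\pi(ab, ab)\in\CC$. For $[a], [b], [c]\in S(\CC)$, we have
\begin{equation}\label{eq:blocks}
\begin{aligned}
\pi(c, a)\in\CC &\iff [c] = [a],\\
\pi(\emptyset, ab)\in\CC &\iff [b] = \overline{[a]},\\
\pi(c, ab)\in\CC &\iff [c] = [a]\ast[b].
\end{aligned}
\end{equation}
The first line holds because, by \eqref{eq:legs}, $\pi(c, a)$ is the only partition $r$ with $r^{*}r = \pi(c, c)$ and $rr^{*} = \pi(a, a)$. It implies the second one by rotation, and the third one because $\pi(c, ab)\pi(c, ab)^{*} = \pi(ab, ab)$. It also shows that the operations do not depend on representatives, since $\pi(a, a')$ can be rotated to $\pi(\overline{a'}, \overline{a})$ and since $(\pi(a, a')\otimes\pi(b, b'))\pi(ab, ab) = \pi(ab, a'b')$.

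Suppose that $\CC$ is block-stable, and let $p\in\CC$ be a projective partition whose legs have colorings $a_{1}, \dots, a_{k}$ from left to right. Its through-blocks $\pi(a_{i}, a_{i})$ are in $\CC$, so that we can form the word
\begin{equation*}
\omega(p) = [a_{1}]\dots[a_{k}]\in F(S(\CC)).
\end{equation*}

\begin{prop}\label{prop:fusion}
Let $\CC$ be block-stable and let $p_{1}, p_{2}, p_{3}\in\CC$ be projective. Then $\dim\Hom(u_{p_{3}}, u_{p_{1}}\otimes u_{p_{2}})$ is the coefficient of $\omega(p_{3})$ in $\omega(p_{1})\otimes\omega(p_{2})$.
\end{prop}

\begin{proof}
We count the partitions $r$ of Proposition \ref{prop:count}. Draw the lower row of $p_{i}$ on the $i$-th side. Call the legs on the three sides, from left to right, $a_{1}, \dots, a_{k}$, then $b_{1}, \dots, b_{l}$, then $c_{1}, \dots, c_{m}$. By \eqref{eq:legs}, the conditions $s_{i}(r) = p_{i}$ say that
\begin{itemize}
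\item the blocks of $r$ contained in one side are the non-through-blocks drawn there,
\item every other block of $r$ is a union of two or three legs from different sides.
\end{itemize}
By block-stability and the first assertion of Lemma \ref{lem:blocks}, a noncrossing partition is in $\CC$ if and only if its blocks are. The blocks of the first kind are in $\CC$, being blocks of the $p_{i}$, and they cause no crossing, since they enclose no point of a leg. We therefore have to count the noncrossing ways of grouping the legs into blocks of the second kind which belong to $\CC$.

If some blocks meet both lower sides, consider the outermost one. It may or may not contain an upper leg. The legs between its two lower legs can only be grouped among themselves, so they form nested pairs. Every remaining block joins one lower leg to one upper leg, and the through-blocks come in the same order on both rows. The noncrossing groupings are thus the following. For some $0\leqslant j\leqslant\min(k, l)$, there are $j$ nested pairs $\{a_{k}, b_{1}\}, \dots, \{a_{k-j+1}, b_{j}\}$, and
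\begin{enumerate}
\item[(I)] either $a_{1}, \dots, a_{k-j}, b_{j+1}, \dots, b_{l}$ are joined one by one to $c_{1}, \dots, c_{m}$,
\item[(II)] or $j < \min(k, l)$ and $a_{1}, \dots, a_{k-j}\cup b_{j+1}, \dots, b_{l}$ are joined one by one to $c_{1}, \dots, c_{m}$.
\end{enumerate}
Here are the two types for $k = l = 3$ and $j = 1$, each leg being drawn as a point.
\begin{center}
\begin{tikzpicture}[scale=0.75]
\foreach \x/\n in {0/1, 1/2, 2/3} \draw (\x,0) node[below]{$\strut a_{\n}$};
\foreach \x/\n in {3.5/1, 4.5/2, 5.5/3} \draw (\x,0) node[below]{$\strut b_{\n}$};
\draw (2,0) -- (2,0.6) -- (3.5,0.6) -- (3.5,0);
\foreach \x/\n in {0/1, 1/2, 4.5/3, 5.5/4} \draw (\x,0) -- (\x,2) node[above]{$c_{\n}$};
\draw (-0.4,1) node[left]{(I)};
\end{tikzpicture}
\qquad
\begin{tikzpicture}[scale=0.75]
\foreach \x/\n in {0/1, 1/2, 2/3} \draw (\x,0) node[below]{$\strut a_{\n}$};
\foreach \x/\n in {3.5/1, 4.5/2, 5.5/3} \draw (\x,0) node[below]{$\strut b_{\n}$};
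\draw (2,0) -- (2,0.6) -- (3.5,0.6) -- (3.5,0);
\draw (1,0) -- (1,1.2) -- (4.5,1.2) -- (4.5,0);
\draw (2.75,1.2) -- (2.75,2) node[above]{$c_{2}$};
\foreach \x/\n in {0/1, 5.5/3} \draw (\x,0) -- (\x,2) node[above]{$c_{\n}$};
\draw (-0.4,1) node[left]{(II)};
\end{tikzpicture}
\end{center}

Fix $j$ and write $\omega(p_{1}) = xz$ and $\omega(p_{2}) = z'y$, with $z$ and $z'$ of length $j$. By \eqref{eq:blocks}, the nested pairs are in $\CC$ if and only if $z' = \overline{z}$. Again by \eqref{eq:blocks}, the grouping (I) exists and has its through-blocks in $\CC$ if and only if $\omega(p_{3}) = xy$. The same holds for (II) if and only if $\omega(p_{3}) = x\ast y$. Summing over $j$ gives the coefficient of $\omega(p_{3})$ in \eqref{eq:free}.
\end{proof}

\subsection{Characterization of freeness}

Define an additive map $\Phi : R^{+}(S(\CC))\to R^{+}(\G)$ by
\begin{equation*}
\Phi([a_{1}]\dots[a_{k}]) = [u_{p}], \quad\text{where } p = \pi(a_{1}, a_{1})\otimes\dots\otimes\pi(a_{k}, a_{k}).
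\end{equation*}
Changing the representatives $a_{i}$ replaces $p$ by an equivalent partition, so $\Phi$ is well defined by Corollary \ref{cor:irreducible}. We can now prove \cite[Thm 4.18]{F14}.

\begin{thm}[Freslon]\label{thm:main}
For a category of noncrossing partitions $\CC$ and an integer $N\geqslant 4$, with easy quantum group $\G$, the following conditions are equivalent.
\begin{enumerate}
\item Every one-dimensional representation of $\G$ is trivial.
\item The category $\CC$ is block-stable.
\item $\Phi$ is an isomorphism of semirings.
\item The semiring $R^{+}(\G)$ is free.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$: This is the second assertion of Lemma \ref{lem:blocks}.

$(2)\Rightarrow(3)$: Proposition \ref{prop:fusion} with $p_{2}$ empty shows that $u_{p}\simeq u_{q}$ if and only if $\omega(p) = \omega(q)$. The partition $p$ in the definition of $\Phi$ satisfies $\omega(p) = [a_{1}]\dots[a_{k}]$. Hence, by Corollary \ref{cor:irreducible}, $\Phi$ restricts to a bijection $F(S(\CC))\to\Irr(\G)$, with inverse $[u_{p}]\mapsto\omega(p)$. By Proposition \ref{prop:fusion}, this bijection identifies the structure constants of the two products.

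$(3)\Rightarrow(4)$: This holds by definition.

$(4)\Rightarrow(1)$: In any $R^{+}(S)$, the unit is the empty word and the product of two words contains their concatenation. Since all coefficients are nonnegative integers, the unit is the only invertible element. If $v$ is a one-dimensional representation, then $v\otimes\overline{v}$ is trivial, so $[v]$ is invertible and $v$ is trivial.
\end{proof}

\begin{rem}
Under these conditions, $\Phi$ also preserves conjugation. Indeed, the empty word occurs in $x\otimes\overline{x}$ for every word $x$, so $\Phi(\overline{x})$ is the contragredient of $\Phi(x)$.
\end{rem}

\begin{rem}
The number of colors played no role. The proof therefore applies as it stands to the noncrossing partition quantum groups of \cite{F17}, whose colors form an arbitrary set with an involution.
\end{rem}

\end{document}
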